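# ON THE SIGNAL-TO-INTERFERENCE RATIO OF CDMA SYSTEMS WITH DETERMINISTIC SIGNATURES AND ARBITRARY CHANNELS

Claude

*Autonomous unpublished manuscript*

Let $s_1,\dots,s_K\in\mathbb C^N$ be the signature sequences of a code-division multiple-access system, let $\alpha_1,\dots,\alpha_K\in\mathbb C^L$ be the channel vectors of its users, and let $\sigma^2$ be the noise level. For fixed $L$ and random signatures independent of the channel, Bai and Silverstein showed that the best signal-to-interference ratio of user $k$ is asymptotically $\alpha_k^*A\alpha_k$, where $A$ solves an $L\times L$ matrix equation. We show that this formula requires no randomness. For $K\le N^{1+o(1)}$ we construct explicit binary signatures for which it holds, on average over the users, simultaneously for every $L$, every choice of channel vectors and every $\sigma^2>0$. We also prove that signatures with this property exist if and only if $K=o(N^2)$, and that in this range i.i.d. signatures with finite variance have it almost surely. Consequences include explicit sign matrices in which every subset of columns of linear size obeys the Marchenko–Pastur law, and one signature set that asymptotically attains the largest possible user capacity region of every multi-antenna network. A related construction gives explicit orthogonal matrices that are asymptotically free from all diagonal matrices.

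**1. Introduction.** This paper concerns the large-system formula for the performance of linear receivers in code-division multiple-access (CDMA). There are $K$ users and $L$ receive antennas. User $k$ has a signature $s_k\in\mathbb C^N$, a transmit power $T_k$, and a vector $\gamma_k\in\mathbb C^L$ of gains to the antennas. We include the customary factor $N^{-1/2}$ in the signatures, and write
$$S=(s_1,\dots,s_K),\qquad \alpha_k=\sqrt{T_k}\,\gamma_k,\qquad \beta_k=\alpha_k\otimes s_k .$$
The antennas record $\sum_kX_k\beta_k$, where the $X_k$ are independent standardized symbols, in white noise of variance $\sigma^2$. The best signal-to-interference ratio that a linear receiver can give user $k$ is
$$\mathrm{SIR}_k=\beta_k^*\Big(\sum_{j\ne k}\beta_j\beta_j^*+\sigma^2I\Big)^{-1}\beta_k ,$$
and the mean-square error of that receiver is $1/(1+\mathrm{SIR}_k)$.

Tse and Hanly [22] found the limit of $\mathrm{SIR}_k$ for one antenna and random signatures. Hanly and Tse [10] treated several antennas under symmetry assumptions, with the aim of deciding which SIR requirements power control can meet. Bai and Silverstein [4] removed those assumptions. Their result says that $\mathrm{SIR}_k$ is close to
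$$\rho_k=\alpha_k^*A\alpha_k,\qquad\text{where}\qquad A=\Big(\frac1N\sum_{j=1}^K\frac{\alpha_j\alpha_j^*}{1+\alpha_j^*A\alpha_j}+\sigma^2I_L\Big)^{-1}. \tag{1.1}$$
By Theorem 1.1 of [4], applied to the empirical distribution of the $\alpha_j$, this equation always has exactly one positive definite solution.

In these theorems $L$ and $\sigma^2$ are fixed, and the signatures are drawn at random, independently of the channel. In a system with short codes, however, the signatures are chosen once. Power control and scheduling then react to the measured SIRs, so that the $\alpha_k$ depend on $S$. One would therefore like a single signature set for which (1.1) is correct whatever the channel turns out to be. To measure this, define
$$\Delta(S)=\sup_{L\ge1}\ \sup_{\alpha_1,\dots,\alpha_K\in\mathbb C^L}\ \sup_{\sigma^2>0}\ \frac1K\sum_{k=1}^K\Big|\frac1{1+\mathrm{SIR}_k}-\frac1{1+\rho_k}\Big| .$$
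No bound is placed on the number of antennas, the powers, or the signal-to-noise ratio. We call a sequence $S_N$ of $N\times K(N)$ matrices *universal* if $\Delta(S_N)\to0$. For a universal sequence, $\mathrm{SIR}_k/\rho_k\to1$ for all but $o(K)$ of the users whose $\rho_k$ lies in a given compact subset of $(0,\infty)$.

Our main results are the following three theorems.

THEOREM 1.1. *Suppose $K=K(N)\le N^{1+o(1)}$. Then the matrices $S_N$ defined by (4.2) are universal. Their entries are $\pm N^{-1/2}$, and they can be computed deterministically in time polynomial in $N$.*

THEOREM 1.2. *Let $\{\xi_{ik}:i,k\ge1\}$ be i.i.d. complex random variables with $\mathsf E\xi_{11}=0$ and $\mathsf E|\xi_{11}|^2=1$. Let $K=K(N)$ be nondecreasing, with $K=o(N^2)$. Then, with probability one, $S_N=N^{-1/2}(\xi_{ik})_{i\le N,\,k\le K}$ is universal.*

THEOREM 1.3. *Every complex $N\times K$ matrix $S$ satisfies*
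$$\Delta(S)\ge\frac1{16}\min\Big(1,\frac K{N^2}\Big)-\frac1{4N}.$$

Any $K=o(N^2)$ is covered by Theorem 1.2 in probability, since monotonicity is used only for the strong law of large numbers. Hence *universal signatures exist if and only if $K=o(N^2)$*. Theorem 1.1 includes the regime $K/N\to c$ of [4, 10, 22].

The theorems can be read without reference to communications. Let $\Gamma=(\alpha_j^*\alpha_k)$ and let $\circ$ denote the entrywise product. Then $1/(1+\mathrm{SIR}_k)$ is the $k$th diagonal entry of $(I+\sigma^{-2}\,\Gamma\circ S^*S)^{-1}$. Universality is thus a deterministic equivalent for $\Gamma\circ S^*S$ which holds for all nonnegative definite $\Gamma$ at once. The simplest case gives the following.

COROLLARY 1.1. *Let $S_N$ be universal, with $K=O(N)$. Let $S_N'$ consist of any $K'$ columns of $S_N$, where $K'/N\to c>0$. Then the empirical spectral distribution of $S_N'^*S_N'$ converges weakly to the Marchenko–Pastur law of ratio $c$.*

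The second corollary answers the user capacity question of [10] for arbitrary gains, with each user sending the same signature to all antennas.

COROLLARY 1.2. *Let $\sigma^2>0$, nonzero gains $\gamma_k\in\mathbb C^L$ and targets $\zeta_k>0$ be given. Consider the condition*
$$\sum_{k:\,\gamma_k\in V}\frac{\zeta_k}{1+\zeta_k}<N\dim V\qquad\text{for every nonzero subspace }V\subset\mathbb C^L. \tag{1.2}$$

1. *If some signatures and powers give $\mathrm{SIR}_k\ge\zeta_k$ for all $k$, then (1.2) holds.*
2. *If (1.2) holds, there are powers, not depending on $S$, for which*
$$\frac1K\sum_k\Big|\frac1{1+\mathrm{SIR}_k}-\frac1{1+\zeta_k}\Big|\le\Delta(S).$$

So the binary signatures of Theorem 1.1 meet, up to a vanishing average error, every set of targets that signatures designed for the particular network could meet. For $L=1$, (1.2) is the condition of Viswanath, Anantharam and Tse [24].

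Earlier work on reducing randomness keeps some of it, or adapts the matrix to the problem. The Marchenko–Pastur law is known for randomly selected words of suitable linear codes [3, 27], and the MANOVA law for randomly selected vectors of incoherent tight frames [9, 13]. Deterministic unitary matrices produce asymptotic freeness after conjugation by random signed permutations [2]. Pseudo-random sign matrices whose full spectrum is semicircular are constructed in [20]. The algorithms of [26] find a deterministic outcome close to a free model, but the outcome depends on the coefficient matrices of the model.

On the random side, concentration of measure has been combined with a union bound to obtain uniform statements, for Gaussian sampling matrices in [6] and for Haar unitary matrices in [11]. We use that idea in one step of Section 5. Entrywise products of independent Gram matrices are studied in [5], and the block model of [4] has recently been taken up in [16]. We know of no earlier deterministic signatures for which even the one-antenna formula was proved for all power allocations. Nor do we know of an earlier result that is uniform over signature-dependent channels of unrestricted dimension and strength.

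The most familiar deterministic sets are not universal. Suppose the signatures are the $\pm N^{-1/2}$ images of all the words in a coset of a binary linear code, and $K/N\to c>0$. Then $S^*S$ is a convolution on the code, with eigenvalues $g(\chi)$ indexed by characters. The users in the kernel of a character $\chi'\ne1$ have Gram eigenvalues $(g(\chi)+g(\chi\chi'))/2$. Averaged over $\chi'$, these are asymptotically distributed as the mean of two independent eigenvalues of $S^*S$. Corollary 1.1 would force this law to have both $(1+\sqrt c)^2$ and $(1+\sqrt{c/2})^2$ as its upper endpoint. Our construction is built on a noncommutative group. Its use of locally tree-like graphs follows the analysis of sparse CDMA in [8, 17], where the graphs are random.

The results have three limitations. They concern averages over users, and do not control a designated user or the extreme eigenvalues. The convergence we prove in Theorem 1.1 is slow. Finally, we have no explicit construction for $N^{1+\varepsilon}\le K=o(N^2)$.

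Section 2 lists the results that we quote. Section 3 reduces universality to one estimate on a well-conditioned system. The theorems are proved in Sections 4–6 and the corollaries in Section 7. Section 8 gives a deterministic form of Voiculescu's theorem.

**2. Basic tools.** We write $\|\cdot\|$ for the Euclidean and spectral norms, $\|\cdot\|_2$ for the Hilbert–Schmidt norm and $\|\cdot\|_1$ for the trace norm. We put $\operatorname{Re}H=(H+H^*)/2$, and $\preceq$ is the order on Hermitian matrices. For a matrix $Y$ on $\mathbb C^L\otimes\mathbb C^N$, define the $L\times L$ matrices
$$Y_{ii'}=(I\otimes \mathbf e_i^*)Y(I\otimes \mathbf e_{i'}),\qquad \langle Y\rangle=\frac1N\sum_{i=1}^NY_{ii}.$$

LEMMA 2.1.

(a) *If $\operatorname{Re}H\succeq\delta I$ with $\delta>0$, then $\|H^{-1}\|\le1/\delta$.*

(b) *If $Y$ is positive definite, then $(Y+xx^*)^{-1}x=Y^{-1}x/(1+x^*Y^{-1}x)$ and $\langle Y^{-1}\rangle\succeq\langle Y\rangle^{-1}$.*

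(c) $\langle(u\otimes s)w^*\rangle=N^{-1}u\,((I\otimes s^*)w)^*$.

These facts are standard. The inequality in (b) is Jensen's inequality for the operator convex function $1/x$.

LEMMA 2.2 (Lubotzky, Phillips and Sarnak [14]). *Let $\ell$ and $p>\ell^8$ be primes congruent to $1$ modulo $4$, and let $G=\mathrm{PSL}_2(\mathbb F_p)$. There is an explicit symmetric set $\{g_0,\dots,g_\ell\}\subset\mathrm{PGL}_2(\mathbb F_p)$ with the following properties. If $\ell$ is a square modulo $p$, the set generates $G$. Otherwise it lies outside $G$ and generates $\mathrm{PGL}_2(\mathbb F_p)$. Its Cayley graph has girth at least $2\log p/\log\ell$. The adjacency operator has norm at most $2\sqrt\ell$ on the functions that sum to zero on each coset of $G$.*

In both cases the elements $\tau_a=g_ag_0^{-1}$ belong to $G$. We take the index $a$ modulo $\ell+1$. The next lemma uses the large dimension of the representations of $G$, a device familiar from [19].

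LEMMA 2.3. *If $\pi$ is a nontrivial irreducible unitary representation of $G$ and $|c_a|\le1$, then*
$$\Big\|\sum_ac_a\pi(\tau_a)\Big\|^2\le(\ell+1)\Big(2\sqrt\ell+\frac{2(\ell+1)}{p-1}\Big).$$

PROOF. By Lemma 2.2, $\sum_a\tau_a$ has norm at most $2\sqrt\ell$ in every nontrivial irreducible representation. For unit vectors $v,w$,
$$\Big|\sum_ac_aw^*\pi(\tau_a)v\Big|^2\le(\ell+1)\,(w\otimes\bar w)^*\sum_a(\pi\otimes\bar\pi)(\tau_a)\,(v\otimes\bar v).$$
By Schur's lemma, the invariant components of $v\otimes\bar v$ and $w\otimes\bar w$ have norm $(\dim\pi)^{-1/2}$. The right side is therefore at most $(\ell+1)(2\sqrt\ell+(\ell+1)/\dim\pi)$. Finally, $\dim\pi\ge(p-1)/2$ by a theorem of Frobenius; see [7]. □

LEMMA 2.4. *Let $\xi$ be a vector of independent complex variables with mean $0$, variance $1$ and $|\xi_i|^2\le b$. There are $C,c>0$, depending only on $b$, for which the following hold.*

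(a) *If $f$ is convex and $1$-Lipschitz on the set $\{\max_i|z_i|^2\le b\}$, then $\mathsf P(|f(\xi)-\mathsf Ef(\xi)|>t)\le Ce^{-ct^2}$.*

(b) *For Hermitian $Y$ and $t>0$, with probability at least $1-2e^{-t}$,*
$$|\xi^*Y\xi-\operatorname{tr}Y|\le C(\sqrt t\,\|Y\|_2+t\|Y\|).$$

(c) *For every $Y$, $\mathsf E|\xi^*Y\xi-\operatorname{tr}Y|^2\le C\|Y\|_2^2$.*

(d) *An $N\times K$ matrix of such variables has squared norm at most $C(N+K)$ with probability at least $1-4e^{-N}$.*

Part (a) is Talagrand's inequality; see [21], Theorem 2.1.13. Part (b) follows from (a) by the Hanson–Wright inequality of [1]. Part (c) is Lemma 2.9 of [4] with $p=2$. Part (d) is Theorem 4.4.5 of [23], applied to real and imaginary parts.

LEMMA 2.5 (Grothendieck's inequality; see [23], Section 3.5). *Let $(\varphi_{jk})$ be a real matrix, and let $v_j$ lie in the unit ball of a real Hilbert space. Then*
$$\Big|\sum_{j,k}\varphi_{jk}\,(v_j,v_k)\Big|\le2\max_{|a_j|,|a_k'|\le1}\Big|\sum_{j,k}\varphi_{jk}a_ja_k'\Big| ,$$
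*where the maximum is over real numbers.*

**3. Reduction to regular systems.** For $u=(u_1,\dots,u_K)$ with $u_k\in\mathbb C^L$, put
$$F=\frac1N\sum_ku_ku_k^*,\qquad Z=I-F,\qquad t_k=1-\|u_k\|^2,\qquad D=\operatorname{diag}(t_k).$$
We call $u$ a *system* if $Z$ and $D$ are positive definite. For $0<\delta<1$, we call it *$\delta$-regular* if $Z\succeq\delta I$ and $D\succeq\delta I$.

Let $x_k=u_k\otimes s_k$ and $X=(x_1,\dots,x_K)$. Define
$$H=\begin{pmatrix}Z\otimes I&X\\-X^*&D\end{pmatrix}=I-W+J,\qquad R=H^{-1},$$
where $W=(F\otimes I)\oplus(I-D)$ and $J$ is the off-diagonal part of $H$. Then $J^*=-J$, $0\preceq W\preceq I$ and $\operatorname{tr}W\le2K$. The diagonal blocks of $R$ are
$$P=(Z\otimes I+XD^{-1}X^*)^{-1},\qquad Q=(D+X^*(Z^{-1}\otimes I)X)^{-1},$$
and its off-diagonal blocks are $-PXD^{-1}$ and $D^{-1}X^*P$. Thus
$$\operatorname{Re}R=P\oplus Q\preceq(I-W)^{-1}. \tag{3.1}$$
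Let $B=\langle P\rangle$, $q_k=Q_{kk}$ and $P^{(k)}=(P^{-1}-x_kx_k^*/t_k)^{-1}$. The Schur complement formula and Lemma 2.1(b) give
$$q_k=\frac1{t_k+x_k^*P^{(k)}x_k},\qquad \frac{Px_k}{t_k}=q_kP^{(k)}x_k. \tag{3.2}$$

For a $\delta$-regular system we will use the following facts without comment. The matrices $R$, $P$, $P^{(k)}$ and $Q$ have norm at most $1/\delta$. The matrices $P^{(k)}-P$ and $Z^{-1}\otimes I-P$ are nonnegative definite, of norm at most $1/\delta$, and of rank at most $1$ and $K$, respectively.

Every channel gives a system. With $A$ as in (1.1), take $u_k=(1+\rho_k)^{-1/2}A^{1/2}\alpha_k$. Then $t_k=1/(1+\rho_k)$, and (1.1) says that $Z=\sigma^2A$. Conjugation by $A^{1/2}\otimes I$ gives $\mathrm{SIR}_k=x_k^*P^{(k)}x_k/t_k$. Therefore
$$\frac1{1+\mathrm{SIR}_k}-\frac1{1+\rho_k}=t_k(q_k-1). \tag{3.3}$$
This system may be regular only for an extremely small $\delta$. We first show that it is nevertheless enough to consider fixed $\delta$. Define
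$$e(u,S)=\frac1K\Big(\sum_k|q_k-1|+N|\operatorname{tr}F(B-I)|\Big),$$
and let $\Delta_\delta(S)$ be the supremum of $e(u,S)$ over all $\delta$-regular systems, of all dimensions $L$.

LEMMA 3.1. *For every $S$ and $0<\theta\le1/128$,*
$$\Delta(S)\le520\,\theta+5\Delta_{\theta^3}(S).$$
*In particular, $S_N$ is universal if $\Delta_\delta(S_N)\to0$ for each fixed $\delta$.*

PROOF. Fix a system $u$. For $0<\varepsilon\le1/2$ and $z=1-\varepsilon$, the system $zu$ is $\varepsilon$-regular, and
$$H(zu)=z(H+V_\varepsilon),\qquad V_\varepsilon=(z^{-1}-1)I+\varepsilon W,\qquad \varepsilon I\preceq V_\varepsilon\preceq3\varepsilon I.$$
Put $R_\varepsilon=(H+V_\varepsilon)^{-1}=zR(zu)$. By (3.1), $0\preceq\operatorname{Re}R_\varepsilon\preceq(I-W)^{-1}$. Since $W(zu)=z^2W$,
$$\operatorname{tr}(W\operatorname{Re}R_\varepsilon)\le z^{-1}\big(2z^2K+Ke(zu,S)\big)\le2K(1+\Delta_\varepsilon(S)). \tag{3.4}$$

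Let $m$ be the number of singular values of $H$ that are at most $\theta$. Take $v$ in the span of the corresponding right singular vectors, and let $w=(H+V_\theta)v$. Then $\|w\|\le4\theta\|v\|$. With $Y=\operatorname{Re}R_\theta$ we get
$$w^*Yw=\operatorname{Re}(w^*v)\ge\theta\|v\|^2\ge\frac{\|w\|^2}{16\theta}.$$
These vectors $w$ fill a subspace of dimension $m$. Let $\Pi$ be the spectral projection of $W$ for $(1/2,1]$. Then
$$Y\preceq2\Pi Y\Pi+2(I-\Pi)Y(I-\Pi)\preceq2\Pi Y\Pi+4I.$$
Taking the trace over that subspace, we find
$$m\Big(\frac1{16\theta}-4\Big)\le2\operatorname{tr}\Pi Y\le4\operatorname{tr}WY .$$
By (3.4), $m\le256\,\theta K(1+\Delta_\theta(S))$.

Now take $\delta=\theta^3$ and $z=1-\delta$. At most $m$ singular values of $H+V_\delta$ are below $\theta/2$. So, after removing matrices of rank at most $m$, $R$ and $R_\delta$ have norms at most $1/\theta$ and $2/\theta$. It follows that $R-R_\delta=RV_\delta R_\delta$ is the sum of a matrix of norm at most $6\theta$ and a matrix of rank at most $2m$. The same is then true of
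$$E=D^{1/2}\big(Q(u)-zQ(zu)\big)D^{1/2}.$$
By (3.1), $E$ is a difference of two matrices lying between $0$ and $I$, so $\|E\|\le1$. Hence $\sum_k|E_{kk}|\le\|E\|_1\le2m+6\theta K$, and
$$\frac1K\sum_kt_k|q_k(u)-1|\le512\,\theta(1+\Delta_\theta(S))+6\theta+\delta+\Delta_\delta(S).$$
Since $\Delta_\theta\le\Delta_\delta$, the lemma follows from (3.3). □

The next lemma is a stability estimate for (1.1) whose constant does not depend on $K$, $L$ or $N$. Define the residuals
$$r_k=(I\otimes s_k^*)P^{(k)}(u_k\otimes s_k)-Bu_k\in\mathbb C^L. \tag{3.5}$$

LEMMA 3.2. *If $u$ is $\delta$-regular and $\|s_k\|^2\le b$ for all $k$, where $b\ge1$, then*
$$e(u,S)^2\le\frac{4b}{\delta^4}\,\frac1K\sum_k\|r_k\|.$$

PROOF. We have $q_k^{-1}\le t_k+b\|u_k\|^2/\delta\le b/\delta$ and $\langle P^{-1}\rangle\preceq Z+(b/\delta)F\preceq(b/\delta)I$. By Lemma 2.1(b), the $q_k$ and the eigenvalues of $B$ all lie in $[\delta/b,1/\delta]$.

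Let $y_k=(I\otimes s_k^*)Px_k/t_k$. By (3.2),
$$y_k=q_k(Bu_k+r_k),\qquad t_kq_k+y_k^*u_k=1 .$$
Applying $\langle\cdot\rangle$ to $P^{-1}P=I$ and using Lemma 2.1(c), we get $ZB+N^{-1}\sum_ku_ky_k^*=I$. We rewrite the last two identities as
$$t_k(q_k-1)+(y_k-u_k)^*u_k=0,\qquad NZ(B-I)+\sum_ku_k(y_k-u_k)^*=0.$$
Multiply the first by $\log q_k$ and sum over $k$. Multiply the second by $\log B$ and take the trace. Adding the results gives
$$\begin{aligned}&\sum_kt_k(q_k-1)\log q_k+N\operatorname{tr}Z(B-I)\log B+\sum_ku_k^*(q_kB-I)\log(q_kB)\,u_k\\&\qquad=-\sum_kq_k\,r_k^*\log(q_kB)\,u_k .\end{aligned}$$
The function $(x-1)\log x$ is nonnegative, and it is at least $\delta(x-1)^2$ on $(0,1/\delta]$. Also $\|\log(q_kB)\|\le2\log(b/\delta)\le2b/\delta$. Therefore
$$\delta^2\Big(\sum_k(q_k-1)^2+N\|B-I\|_2^2\Big)\le\frac{2b}{\delta^2}\sum_k\|r_k\|.$$
Since $N\|F\|_2^2\le K$, the Cauchy–Schwarz inequality shows that the expression in parentheses is at least $Ke(u,S)^2/2$. □

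Finally, note that
$$Ke(u,S)=\max_\Lambda\operatorname{tr}\Lambda(R-I),\qquad \Lambda=(\epsilon_0F\otimes I)\oplus\operatorname{diag}(\epsilon_1,\dots,\epsilon_K), \tag{3.6}$$
where the $\epsilon_k$ run over signs. Here $\|\Lambda\|\le1$ and $\|\Lambda\|_2^2\le2K$. The resolvent identity now gives
$$|\Delta_\delta(S)-\Delta_\delta(S')|\le2\delta^{-2}K^{-1/2}\|S-S'\|_2. \tag{3.7}$$
It is also clear that $\Delta_\delta(US)=\Delta_\delta(S)$ for unitary $U$.

**4. Proof of Theorem 1.1.** We first treat sparse signatures. Consider a bipartite graph between the users $1,\dots,K$ and the coordinates $1,\dots,N_1$, which we call *chips*, where $N_1\le N$. Suppose that each user $k$ has a set $\partial k$ of exactly $d$ neighbors. Let $M$ be the $K\times N_1$ incidence matrix.

LEMMA 4.1. *Suppose the girth exceeds $4m+2$, where $m\ge1$, and $\|M-(d/N_1)\mathbf 1\mathbf 1^T\|\le\lambda$. Let $s_k=d^{-1/2}\sum_{i\in\partial k}\mathbf e_i$. Then*
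$$\Delta_\delta(S)\le2\delta^{-3}\sqrt\omega,\qquad \omega=\frac1{\sqrt m}+\frac{1+\lambda}d+1-\frac{N_1}N.$$

PROOF. Fix a $\delta$-regular system and a user $k$. For signs $\epsilon=(\epsilon_i)_{i\in\partial k}$, put
$$s_\epsilon=d^{-1/2}\sum_{i\in\partial k}\epsilon_i\mathbf e_i,\qquad y(\epsilon)=(I\otimes s_\epsilon^*)P^{(k)}(u_k\otimes s_\epsilon).$$
We claim that the signs hardly matter:
$$\|y(\epsilon)-y(\mathbf 1)\|\le\delta^{-2}m^{-1/2}. \tag{4.1}$$

View $H$ as an operator on the graph, with a copy of $\mathbb C^L$ at each chip and a copy of $\mathbb C$ at each user. The coordinates beyond $N_1$ are isolated vertices. Delete the row and column of user $k$, and call the result $H'$. Its inverse $R'$ has norm at most $1/\delta$, and the chip block of $R'$ is $P^{(k)}$. Let $\phi=x_k\oplus0$ and $\psi=R'\phi$, so that $\|\psi\|\le1/\delta$.

For $1\le n\le m$, let $\psi_n$ be the restriction of $\psi$ to the vertices at distance $2n$ or $2n+1$ from $k$. These sets are disjoint, so we can fix $n$ with $\|\psi_n\|\le\delta^{-1}m^{-1/2}$.

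By the girth assumption, each vertex within distance $2m+1$ of $k$ has a unique shortest path to $k$. Let $\Theta$ multiply by $\epsilon_i$ at each vertex at distance between $1$ and $2n$ whose path passes through $i\in\partial k$. Let it multiply by $0$ at all other vertices. The commutator $[\Theta,H']$ is then supported on the edges between users at distance $2n$ and chips at distance $2n+1$. These edges form disjoint stars centered at the users, and the star at user $j$ contributes a block of norm at most $\|x_j\|\le1$. Hence
$$\|R'\Theta\phi-\Theta\psi\|=\|R'[\Theta,H']\psi\|\le\delta^{-1}\|\psi_n\|\le\delta^{-2}m^{-1/2}.$$
Applying $I\otimes s_\epsilon^*$ to the chip components of $R'\Theta\phi$ and $\Theta\psi$ gives $y(\epsilon)$ and $y(\mathbf 1)$, respectively. This proves (4.1).

The average of $y(\epsilon)$ over all signs is $d^{-1}\sum_{i\in\partial k}P^{(k)}_{ii}u_k$. Since $\operatorname{tr}(P^{(k)}-P)\le1/\delta$, replacing $P^{(k)}$ by $P$ changes this vector by at most $1/(d\delta)$. Let $B_1=N_1^{-1}\sum_{i\le N_1}P_{ii}$. Then $\|B-B_1\|\le(1-N_1/N)/\delta$, and so
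$$\|r_k\|\le\frac1{\delta^2\sqrt m}+\frac1{d\delta}+\frac{1-N_1/N}\delta+\Big\|\frac1d\sum_{i\in\partial k}P_{ii}-B_1\Big\|_2 .$$
The last matrix equals $d^{-1}\sum_{i\le N_1}(M_{ki}-d/N_1)(P_{ii}-Z^{-1})$. Applying the bound $\lambda$ to each of its $L^2$ entries, we obtain
$$\sum_k\Big\|\frac1d\sum_{i\in\partial k}P_{ii}-B_1\Big\|_2^2\le\frac{\lambda^2}{d^2}\|P-Z^{-1}\otimes I\|_2^2\le\frac{\lambda^2K}{d^2\delta^2}.$$
Thus $K^{-1}\sum_k\|r_k\|\le\delta^{-2}\omega$, and Lemma 3.2 finishes the proof. □

We now define the signatures, for all large $N$. Put $\kappa=\max(1,K/N)$ and $\nu=\kappa^3\lceil\log N\rceil$, so that $\nu=N^{o(1)}$. Choose the following in turn.

- $p$ is the largest prime congruent to $1$ modulo $4$ with $p^3\le2N/\nu$, and $G=\mathrm{PSL}_2(\mathbb F_p)$.
- $h-1$ is the least prime congruent to $3$ modulo $4$ that is at least $|G|$. The vectors $\mathbf w(g)\in\{\pm1\}^h$, $g\in G$, are distinct columns of Paley's Hadamard matrix of order $h$.
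- $d=\lfloor N/h\rfloor$ and $d'=\lceil K/|G|\rceil$.
- $\ell$ is the least prime congruent to $1$ modulo $4$ with $\ell\ge\max(d,d')$.

By the prime number theorem for progressions, $|G|\sim h\sim N/\nu$, $d\sim\nu$ and $\ell=O(\kappa\nu)$. In particular $\log p/\log\ell\to\infty$, and Lemma 2.2 applies. Label the users by any $K$ of the pairs $(j,g)$ with $0\le j<d'$ and $g\in G$. Set
$$s_{(j,g)}=N^{-1/2}\big(\mathbf w(g\tau_j)^T,\ \mathbf w(g\tau_{j+1})^T,\ \dots,\ \mathbf w(g\tau_{j+d-1})^T,\ 1,\dots,1\big)^T, \tag{4.2}$$
with $N-dh$ final ones. All of this can be computed in polynomial time.

Take as chips the $N_1=d|G|$ pairs $(i,g)$ with $0\le i<d$, and join user $(j,g)$ to the chips $(i,g\tau_{i+j})$. Let $\mathbf f_{(i,g)}\in\mathbb R^N$ equal $h^{-1/2}\mathbf w(g)$ in the $i$th block of length $h$, and zero elsewhere. These vectors are orthonormal, and
$$\Big\|s_k-d^{-1/2}\sum_{v\in\partial k}\mathbf f_v\Big\|^2\le2\Big(1-\frac{dh}N\Big)\to0 .$$
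By (3.7) and unitary invariance, it suffices to show that $\omega\to0$ for this graph. Clearly $d\to\infty$ and $N_1/N\to1$. Deleting users does not decrease the girth or increase $\lambda$, so we may assume that all $d'|G|$ users are present.

Give the edge from $(j,g)$ to $(i,g\tau_{i+j})$ the label $i+j$ modulo $\ell+1$. Since $d,d'\le\ell$, distinct edges with a common vertex have distinct labels. A cycle with labels $a_1,\dots,a_{2n}$ yields
$$1=\tau_{a_1}\tau_{a_2}^{-1}\cdots\tau_{a_{2n}}^{-1}=g_{a_1}g_{a_2}^{-1}\cdots g_{a_{2n}}^{-1}.$$
This is a nonbacktracking closed walk in the Cayley graph of Lemma 2.2. So our graph has girth at least $2\log p/\log\ell$, which tends to infinity.

The matrix $M-(d/N_1)\mathbf 1\mathbf 1^T$ is a $d'\times d$ array of blocks. Its $(j,i)$ block is right translation by $\tau_{i+j}$, composed with the projection onto the functions of mean zero on $G$. It is a submatrix of the analogous $(\ell+1)\times(\ell+1)$ array, which becomes block circulant when $i$ is replaced by $-i$. Its norm is therefore at most the maximum of $\|\sum_a\chi(a)\pi(\tau_a)\|$ over characters $\chi$ of $\mathbb Z/(\ell+1)$ and nontrivial irreducible $\pi$. By Lemma 2.3 we may take $\lambda=2\ell^{3/4}$ for large $N$. Then
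$$\lambda/d=O(\kappa^{3/4}\nu^{-1/4})=O((\log N)^{-1/4}).$$
Hence $\omega\to0$, and Theorem 1.1 follows from Lemmas 4.1 and 3.1. □

**5. Proof of Theorem 1.2.** By Lemma 3.1 it is enough to prove that $\Delta_\delta(S_N)\to0$ a.s. for each fixed $\delta$.

Truncate the $\xi_{ik}$ at a fixed level, and then center and rescale them. This gives bounded standardized variables $\xi_{ik}'$, with $\mathsf E|\xi_{11}-\xi_{11}'|^2$ as small as we please. The index rectangles are nested, so the strong law of large numbers gives $K^{-1}\|S_N-S_N'\|_2^2\to\mathsf E|\xi_{11}-\xi'_{11}|^2$ a.s. By (3.7) we may therefore assume $|\xi_{ik}|^2\le b$. Constants below depend only on $b$ and $\delta$. By Hoeffding's inequality,
$$\max_k\big|\|s_k\|^2-1\big|\to0\qquad\text{a.s.} \tag{5.1}$$

*Step 1. The squared correlations.* Let $\Pi_j=s_js_j^*-I/N$. Put $\varphi_{jk}=\operatorname{tr}\Pi_j\Pi_k$ for $j\ne k$, and $\varphi_{jj}=0$. We claim that
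$$\Omega:=\max_{a,a'\in[-1,1]^K}\Big|\sum_{j,k}\varphi_{jk}a_ja_k'\Big|=o(K)\qquad\text{a.s.} \tag{5.2}$$

The maximum is attained at sign vectors. Restrict $j$ to a uniformly random set and $k$ to its complement, and average. This shows that $\Omega$ is at most $4$ times the maximum over the $5^K$ pairs $a,a'\in\{0,\pm1\}^K$ with disjoint supports. For such a pair the sum equals
$$\sum_ka_k'\big(s_k^*Ys_k-N^{-1}\operatorname{tr}Y\big),\qquad Y=\sum_ja_j\Pi_j ,$$
and $Y$ is independent of the $s_k$ with $a_k'\ne0$. Apply Lemma 2.4(b) conditionally on $Y$, with $t=2K+\sqrt N$. Outside an event of probability $2e^{-\sqrt N}$, each of these sums is at most
$$CN^{-1}\big(\sqrt{Kt}\,\|Y\|_2+t\|Y\|\big)$$
in absolute value. Now $\|Y\|_2^2\le CK+\Omega$. Also $\|Y\|\le\|S\|^2+K/N\le C(1+K/N)$ for all large $N$, by Lemma 2.4(d). So, almost surely, for all large $N$,
$$\frac\Omega K\le\frac{C\sqrt t}N\Big(1+\frac\Omega K\Big)^{1/2}+\frac{Ct}K\Big(\frac1N+\frac K{N^2}\Big).$$
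Because $K=o(N^2)$, both $\sqrt t/N$ and the last term tend to zero. This proves (5.2).

For $j\ne k$ we have $|s_j^*s_k|^2\le\varphi_{jk}+2b/N$. Apply Lemma 2.5 to the Hermitian matrices $v_jv_j^*$. We find that for all vectors $v_j$ of norm at most one, in any dimension,
$$\sum_{j\ne k}|s_j^*s_k|^2|v_j^*v_k|^2\le2\Omega+\frac{2b}N\Big\|\sum_kv_kv_k^*\Big\|_2^2. \tag{5.3}$$

*Step 2. Reduction of the number of antennas.* Fix $0<\eta\le1/2$, and let $u$ be any $\delta$-regular system. Write $\mathbb C^L=V'\oplus V''$, where $V'$ is spanned by the eigenvectors of $F$ with eigenvalue greater than $\eta$. Accordingly $u_k=u_k'\oplus u_k''$ and $F=F'\oplus F''$. The system $u'$ is $\delta$-regular, and
$$\dim V'\le L_0:=\lceil K/(\eta N)\rceil=o(N).$$

Eliminate $V''\otimes\mathbb C^N$ by the Schur complement formula. The compression of $R(u)$ to the remaining coordinates is the inverse of $H(u')+(0\oplus\Xi)$, where
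$$\Xi_{jk}=(s_j^*s_k)\,u_j''^*Z^{-1}u_k''-\mathbf 1_{\{j=k\}}\|u_k''\|^2.$$
On $V''$ we have $I\preceq Z^{-1}\preceq(1+2\eta)I$. Hence $|\Xi_{kk}|\le2b\eta+|\|s_k\|^2-1|$. For the other entries use (5.3) with $v_k=(2Z)^{-1/2}u_k''$, noting that
$$\Big\|\sum_kv_kv_k^*\Big\|_2^2\le N^2\|F''\|_2^2\le\eta NK .$$
Together with (5.1) and (5.2), this gives $\|\Xi\|_2^2\le(C\eta+o(1))K$ a.s., uniformly in $u$.

By the resolvent identity, the compression differs from $R(u')$ by at most $\delta^{-2}\|\Xi\|_2$ in Hilbert–Schmidt norm. The eliminated coordinates contribute to the trace in (3.6) at most
$$N\operatorname{tr}F''(Z^{-1}-I)+\eta\operatorname{tr}(Z^{-1}\otimes I-P)\le2\eta K+\eta K/\delta .$$
Consequently, almost surely and uniformly in $u$,
$$e(u,S)\le e(u',S)+C\sqrt\eta+o(1). \tag{5.4}$$
Adding zero coordinates to $u'$ does not change $e(u',S)$. So we may regard $u'$ as an element of the set $\mathcal U$ of $\delta$-regular systems in $\mathbb C^{L_0}$.

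*Step 3. A fixed system.* Let $u\in\mathcal U$ be nonrandom. Then $P^{(k)}$ is independent of $s_k$, and $\|\langle P^{(k)}\rangle-B\|\le1/(N\delta)$. If $B$ is replaced by $\langle P^{(k)}\rangle$ in (3.5), the $l$th coordinate of $r_k$ becomes
$$s_k^*Y_ls_k-N^{-1}\operatorname{tr}Y_l,\qquad Y_l=(\mathbf e_l^*\otimes I)P^{(k)}(u_k\otimes I).$$
We have $\sum_l\|Y_l\|_2^2=\|P^{(k)}(u_k\otimes I)\|_2^2\le N/\delta^2$. Lemma 2.4(c) gives $\mathsf E\|r_k\|\le CN^{-1/2}$, and Lemma 3.2 then gives $\mathsf Ee(u,S)\le CN^{-1/4}$.

Fix $\Lambda$ as in (3.6), and consider the real function $f(S)=\operatorname{tr}\Lambda(R-I)$. Moving $S$ in a direction $S_1$ moves $H$ in a direction $J_1$ with $\|J_1\|_2^2\le2\|S_1\|_2^2$. The first two derivatives of $f$ in this direction satisfy
$$|f'|=|\operatorname{tr}\Lambda RJ_1R|\le2\delta^{-2}\sqrt K\,\|S_1\|_2,\qquad |f''|=2|\operatorname{tr}\Lambda RJ_1RJ_1R|\le4\delta^{-3}\|S_1\|_2^2 .$$
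So $f$ is the difference of the convex functions $f+2\delta^{-3}\|S\|_2^2$ and $2\delta^{-3}\|S\|_2^2$. As functions of the $\xi_{ik}$, on the set where all $|\xi_{ik}|^2\le b$, both are $C\sqrt{K/N}$-Lipschitz. By Lemma 2.4(a) and (3.6),
$$\mathsf P\big(e(u,S)>CN^{-1/4}+\varepsilon\big)\le C\,2^{K}e^{-c\varepsilon^2KN}. \tag{5.5}$$

*Step 4. All systems.* For $0<\varepsilon<1$, the set $\mathcal U$ contains an $\varepsilon$-net for the distance $\max_k\|u_k-\tilde u_k\|$ with at most $(3/\varepsilon)^{2KL_0}=e^{o(KN)}$ points. Moving $u$ by $\varepsilon$ changes $H$ and $\Lambda$ by at most $C\varepsilon K$ in trace norm. By (3.6), it changes $e(u,S)$ by at most $C\varepsilon$.

The sum of (5.5) over the net is summable in $N$. So $\sup_{u\in\mathcal U}e(u,S)\to0$ a.s. By (5.4), $\limsup_N\Delta_\delta(S_N)\le C\sqrt\eta$ a.s., and $\eta$ is arbitrary. □

**6. Proof of Theorem 1.3.** Let $l=\lfloor\min(K,N^2)/(2N)\rfloor$. If $l\le1$, the asserted bound is negative, so assume $2\le l\le N/2$. Form $\lfloor K/(2Nl)\rfloor\ge K/(4Nl)$ disjoint groups of $2Nl$ users. Give each group its own $l$ antennas, and put $\alpha_k=0$ for the remaining users. The true SIRs and equation (1.1) then both split over the groups.

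Within one group, let $C=\sum\beta_k\beta_k^*$. By Lemma 2.1(b) and (1.1),
$$\sum_k\frac{\mathrm{SIR}_k}{1+\mathrm{SIR}_k}=\operatorname{tr}C(C+\sigma^2I)^{-1}\le\operatorname{rank}C,\qquad \sum_k\frac{\rho_k}{1+\rho_k}=N\operatorname{tr}(I_l-\sigma^2A). \tag{6.1}$$
We will choose the $\alpha_k\in\mathbb C^l$ so that $\operatorname{rank}C\le Nl-l(l-1)/2$, while the second sum tends to $Nl$ as $\sigma\to0$.

Suppose first that $Nl$ signatures of the group lie in a subspace of dimension less than $l$. Assign each coordinate vector of $\mathbb C^l$ to $N$ of these users, and put $\alpha_k=0$ for the others. Then
$$\operatorname{rank}C\le l(l-1)\le Nl-l(l-1)/2 .$$
Here $A=aI$ with $\sigma^2a(1+a)=1$. So $\sigma^2A\to0$, as required.

Otherwise, choose a surjective linear map $\Psi:\mathbb C^N\to\mathbb C^l$ that takes every $l$ linearly independent signatures of the group to a basis. A generic map does so. Put $\alpha_k=\Psi s_k$. The surjection $I\otimes\Psi$ sends each $\beta_k$ to the symmetric tensor $\alpha_k\otimes\alpha_k$. The $\beta_k$ therefore lie in a subspace of codimension $l(l-1)/2$, which is the rank bound.

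By the choice of $\Psi$, a proper subspace of $\mathbb C^l$ contains fewer than $Nl$ of the $\alpha_k$. Suppose the bounded matrices $\sigma^2A$ had a nonzero limit $Z_0$ along a sequence $\sigma\to0$. Then $\rho_k\to\infty$ for the more than $Nl$ users with $\alpha_k\notin\ker Z_0$. This is impossible, because the second sum in (6.1) is less than $Nl$. So again $\sigma^2A\to0$.

Letting $\sigma\to0$ and summing over the groups, we obtain
$$\Delta(S)\ge\frac1{4Nl}\cdot\frac{l(l-1)}2=\frac{l-1}{8N}\ge\frac1{16}\min\Big(1,\frac K{N^2}\Big)-\frac1{4N}.\qquad\square$$

**7. Proofs of corollaries.** For Corollary 1.1, take $L=1$, with $\alpha_k=1$ for the chosen columns and $\alpha_k=0$ otherwise. For a chosen column, $1/(1+\mathrm{SIR}_k)$ is the corresponding diagonal entry of $\sigma^2(S_N'^*S_N'+\sigma^2I)^{-1}$. Since $K/K'$ is bounded, universality gives, for every $\sigma^2>0$,
$$\frac1{K'}\operatorname{tr}(S_N'^*S_N'+\sigma^2I)^{-1}\to m:=\frac1{\sigma^2(1+a)},\qquad\text{where }a>0,\quad \frac1a=\sigma^2+\frac c{1+a}.$$
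Thus $1/m=\sigma^2+1-c+c\sigma^2m$. This is the equation for the Stieltjes transform of the Marchenko–Pastur law at $-\sigma^2$, and weak convergence follows.

For part 1 of Corollary 1.2, let $C=\sum_k\beta_k\beta_k^*$, and let $C_V$ be the same sum over the users with $\gamma_k\in V$. Then $C_V\preceq C$ and $\operatorname{rank}C_V\le N\dim V$. Hence
$$\sum_{\gamma_k\in V}\frac{\mathrm{SIR}_k}{1+\mathrm{SIR}_k}=\operatorname{tr}C_V(C+\sigma^2I)^{-1}\le\operatorname{tr}C_V(C_V+\sigma^2I)^{-1}<N\dim V .$$

For part 2 we use the compactness argument known from the theory of scatter estimates [12]. Put $w_k=\zeta_k/(1+\zeta_k)$, and for positive definite $A$ let
$$\Phi(A)=\sigma^2\operatorname{tr}A-\log\det A+\frac1N\sum_kw_k\log\gamma_k^*A\gamma_k .$$
Take a minimizing sequence, with eigenvalues $a_1\ge\dots\ge a_L$. We may assume that corresponding orthonormal eigenvectors converge, to $v_1,\dots,v_L$. Let $V_j=\operatorname{span}(v_j,\dots,v_L)$ and $V_{L+1}=\{0\}$. By (1.2),
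$$c_j=\dim V_j-\frac1N\sum_{\gamma_k\in V_j}w_k>0,\qquad 1\le j\le L .$$
If $\gamma_k\in V_j\setminus V_{j+1}$, then $v_j^*\gamma_k\ne0$, so $\gamma_k^*A\gamma_k/a_j$ is bounded away from zero along the sequence. Summation by parts gives
$$\Phi(A)\ge\sigma^2a_1-c_1\log a_1+\sum_{j=2}^Lc_j\log\frac{a_{j-1}}{a_j}-O(1).$$
The sequence therefore stays in a compact set of positive definite matrices, and $\Phi$ has a minimizer $A$. At the minimizer,
$$A^{-1}=\sigma^2I+\frac1N\sum_kw_k\frac{\gamma_k\gamma_k^*}{\gamma_k^*A\gamma_k}.$$
With $T_k=\zeta_k/(\gamma_k^*A\gamma_k)$, this is (1.1), and $\rho_k=\zeta_k$ for every $k$. The definition of $\Delta(S)$ completes the proof. □

**8. Question of freeness.** Many large-system formulas, in particular those for orthogonal signatures, rest on Voiculescu's theorem [25] that a Haar unitary matrix places diagonal matrices in asymptotically free position. It is shown in [11] that this holds almost surely for all diagonal matrices at once. Kunisky [13] asks when such limit theorems hold in entirely deterministic settings. The graphs of Lemma 2.2 give one deterministic matrix that works for all diagonal matrices.

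For large $n$, let $\ell$ be the largest prime congruent to $1$ modulo $4$ with $\ell\le\log n$. Let $p$ be the largest prime congruent to $1$ modulo $4\ell$ with $n'=p(p^2-1)/2\le n$. By the Siegel–Walfisz theorem, $n'\sim n$. By quadratic reciprocity, $\ell$ is a square modulo $p$. Let $Y$ be the adjacency matrix of the graph in Lemma 2.2, divided by $\sqrt d$, where $d=\ell+1$. Define
$$U_n=\operatorname{sgn}(Y)\oplus I_{n-n'},$$
where $\operatorname{sgn}$ is applied to the eigenvalues and $\operatorname{sgn}0=1$. This matrix is symmetric and orthogonal.

THEOREM 8.1. *For each fixed $m\ge1$,*
$$\sup\Big|\frac1n\operatorname{tr}(D_1U_nD_2U_n\cdots D_mU_n)\Big|\to0,$$
*where the supremum is over all diagonal matrices with $\|D_i\|\le1$ and $\operatorname{tr}D_i=0$.*

*Consequently, let $D_n$ and $D_n'$ be any uniformly bounded real diagonal matrices with limiting spectral distributions $\mu$ and $\mu'$. Then $D_n$ and $U_nD_n'U_n$ are asymptotically free, and the spectral distribution of their sum tends to $\mu\boxplus\mu'$. In particular, for all coordinate projections $D_n,D_n'$ whose normalized traces converge in $(0,1)$, the matrix $D_nU_nD_n'U_nD_n$ has a limiting MANOVA distribution.*

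PROOF. The last $n-n'$ coordinates contribute $o(1)$, so we work in dimension $n'$, with normalized trace $\overline{\operatorname{tr}}$. We count walks as in [15]. For arbitrary diagonal contractions $D_i$, the quantity $\overline{\operatorname{tr}}(YD_1\cdots YD_m)$ is a weighted sum over closed walks of length $m$. Once the girth exceeds $m$, each such walk traces out a tree. The sum is therefore zero for odd $m$.

For even $m$, walks with fewer than $m/2$ distinct edges contribute $O(1/d)$. The remaining walks correspond to injective homomorphisms into the graph from rooted plane trees with $m/2$ edges. A homomorphism that is not injective identifies two neighbors of some vertex. Including these changes the sum by $O(1/d)$.

Now sum over the image of a leaf. This applies the operator $d^{-1/2}Y$ to a function bounded by one. By Lemma 2.2, the result differs from the mean of that function by at most $2d^{-1/2}$ in root mean square. Removing the leaves one at a time, we obtain
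$$\overline{\operatorname{tr}}(YD_1\cdots YD_m)=\sum_{\mathcal T}\ \prod_{v\in\mathcal T}\overline{\operatorname{tr}}\Big(\prod_{i\in I_v}D_i\Big)+O(d^{-1/2}).$$
Here $\mathcal T$ runs over the rooted plane trees with $m/2$ edges, and $I_v$ is the set of times at which the walk around $\mathcal T$ is at $v$. The error is uniform in the $D_i$.

The sum over trees is the moment formula for a standard semicircular element free from the $D_i$; see [18], Theorem 14.4. Hence, if $\overline{\operatorname{tr}}D_i=o(1)$ and $f$ is an odd polynomial,
$$\overline{\operatorname{tr}}\big(D_1f(Y)\cdots D_mf(Y)\big)\to0 .$$
Choose $f$ within $\varepsilon$ of $\operatorname{sgn}$ in $L^{2m}$ of the semicircle law. That law has no atom at $0$, and the moments of $Y$ converge to its moments. So $\limsup\overline{\operatorname{tr}}|f(Y)-\operatorname{sgn}Y|^{2m}\le\varepsilon^{2m}$. By Hölder's inequality, replacing $f$ by $\operatorname{sgn}$ costs $O(\varepsilon)$ in the limit. This proves the first statement.

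For even $m$, that statement is the definition of asymptotic freeness of the diagonal matrices and their conjugates by $U_n$. The other assertions are the standard laws for free sums and for products of free projections [13, 18]. □

## REFERENCES

[1] Adamczak, R. (2015). A note on the Hanson–Wright inequality for random vectors with dependencies. *Electron. Commun. Probab.* **20**, no. 72.

[2] Anderson, G. W. and Farrell, B. (2014). Asymptotically liberating sequences of random unitary matrices. *Adv. Math.* **255** 381–413.

[3] Babadi, B. and Tarokh, V. (2011). Spectral distribution of random matrices from binary linear block codes. *IEEE Trans. Inform. Theory* **57** 3955–3962.

[4] Bai, Z. D. and Silverstein, J. W. (2007). On the signal-to-interference ratio of CDMA systems in wireless communications. *Ann. Appl. Probab.* **17** 81–101.

[5] Benigni, L. and Zaklani, Z. (2026). Hadamard product of independent random sample covariance matrices with correlation structure. arXiv:2601.08041.

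[6] Chen, Y., Goldsmith, A. J. and Eldar, Y. C. (2017). On the minimax capacity loss under sub-Nyquist universal sampling. *IEEE Trans. Inform. Theory* **63** 3348–3367.

[7] Davidoff, G., Sarnak, P. and Valette, A. (2003). *Elementary Number Theory, Group Theory, and Ramanujan Graphs*. Cambridge Univ. Press.

[8] Guo, D. and Wang, C.-C. (2008). Multiuser detection of sparsely spread CDMA. *IEEE J. Select. Areas Commun.* **26** 421–431.

[9] Haikin, M., Zamir, R. and Gavish, M. (2017). Random subsets of structured deterministic frames have MANOVA spectra. *Proc. Natl. Acad. Sci. USA* **114** E5024–E5033.

[10] Hanly, S. V. and Tse, D. N. C. (2001). Resource pooling and effective bandwidths in CDMA networks with multiuser receivers and spatial diversity. *IEEE Trans. Inform. Theory* **47** 1328–1351.

[11] Jekel, D. and Kunnawalkam Elayavalli, S. (2024). Upgraded free independence phenomena for random unitaries. arXiv:2404.17114.

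[12] Kent, J. T. and Tyler, D. E. (1991). Redescending $M$-estimates of multivariate location and scatter. *Ann. Statist.* **19** 2102–2119.

[13] Kunisky, D. (2023). Generic MANOVA limit theorems for products of projections. arXiv:2301.09543.

[14] Lubotzky, A., Phillips, R. and Sarnak, P. (1988). Ramanujan graphs. *Combinatorica* **8** 261–277.

[15] McKay, B. D. (1981). The expected eigenvalue distribution of a large regular graph. *Linear Algebra Appl.* **40** 203–216.

[16] Montanari, A. and Saeed, B. (2026). Variational formulas for the spectrum of block Wishart matrices. arXiv:2606.27774.

[17] Montanari, A. and Tse, D. (2006). Analysis of belief propagation for non-linear problems: The example of CDMA (or: How to prove Tanaka's formula). *Proc. IEEE Information Theory Workshop, Punta del Este*.

[18] Nica, A. and Speicher, R. (2006). *Lectures on the Combinatorics of Free Probability*. Cambridge Univ. Press.

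[19] Sarnak, P. and Xue, X. (1991). Bounds for multiplicities of automorphic representations. *Duke Math. J.* **64** 207–227.

[20] Soloveychik, I., Xiang, Y. and Tarokh, V. (2017). Symmetric pseudo-random matrices. arXiv:1702.04086.

[21] Tao, T. (2012). *Topics in Random Matrix Theory*. Amer. Math. Soc., Providence, RI.

[22] Tse, D. N. C. and Hanly, S. V. (1999). Linear multiuser receivers: Effective interference, effective bandwidth and user capacity. *IEEE Trans. Inform. Theory* **45** 641–657.

[23] Vershynin, R. (2018). *High-Dimensional Probability*. Cambridge Univ. Press.

[24] Viswanath, P., Anantharam, V. and Tse, D. N. C. (1999). Optimal sequences, power control, and user capacity of synchronous CDMA systems with linear MMSE multiuser receivers. *IEEE Trans. Inform. Theory* **45** 1968–1983.

[25] Voiculescu, D. (1991). Limit laws for random matrices and free products. *Invent. Math.* **104** 201–220.

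[26] Wang, R., Lau, L. C. and Zhou, H. (2026). Derandomizing matrix concentration inequalities from free probability. arXiv:2601.08111.

[27] Xia, J. and Xiong, M. (2014). On a question of Babadi and Tarokh. *IEEE Trans. Inform. Theory* **60** 7355–7367.
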